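\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\e}{\mathsf}

\title[Positivity without a uniform rule]{Positivity without a uniform rule for triples D$_0$~graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{triples graph} is a D$_0$~graph in which the choice between a Knuth edge and a rotation edge depends only on the three letters being moved. Assaf's graphs for LLT polynomials are examples. Blasiak asked whether every triples graph is Schur positive. We prove that the coefficient of $s_\lambda$ is nonnegative whenever $\lambda$ or its conjugate is $(a,b,1^c)$ with $b\le 3$. This establishes a conjecture of Blasiak and Fomin for these shapes, at every level $k$. We also show that the noncommutative Schur function of shape $(a,b)$ has a single positive expansion valid for all triples graphs if and only if $b\le 2$. Thus for the shapes $(a,3)$ positivity holds, but no rule independent of the graph can explain it. The proofs use no computer calculation. The question for general $\lambda$ remains open.
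\end{abstract}

\maketitle

\section{Introduction}

The noncommutative Schur functions of Fomin and Greene \cite{FG} turn Schur positivity into a problem about words: one tries to rewrite a signed sum of words as a positive sum, using a given set of relations. Lam \cite{Lam} applied this method to the LLT polynomials of \cite{LLT}. Assaf \cite{Assaf} wrote each coefficient in $q$ of an LLT polynomial as the generating function of a graph on words. Blasiak \cite{B} and Blasiak and Fomin \cite{BF} brought the two approaches together.

LLT polynomials are Schur positive \cite{GH}, and there are now new proofs and positive formulas for those that occur in the Macdonald polynomials \cite{GGQZ,JJL}. These results concern Assaf's graphs as a whole. Schur positivity of each \emph{connected component} is a stronger statement, and Blasiak \cite{B} showed that it does not follow from the axioms of a D~graph. He left it undecided both for Assaf's graphs and for the following larger family.

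\begin{definition}
A \emph{type assignment} $\tau$ declares each triple of letters $x<y<z$ in $[N]=\{1,\dots,N\}$ to be a Knuth triple or a rotation triple. A \emph{$\tau$-move} changes three consecutive letters of a word as follows:
\[
\begin{array}{lll}
\e{yxz}\leftrightarrow\e{yzx}, & \e{xzy}\leftrightarrow\e{zxy} & \text{for a Knuth triple,}\\
\e{yxz}\leftrightarrow\e{xzy}, & \e{yzx}\leftrightarrow\e{zxy} & \text{for a rotation triple.}
\end{array}
\]
A \emph{triples set} is a set $W$ of words of length $n$ with no repeated letter which is closed under $\tau$-moves for some $\tau$. With these moves as edges, it is a \emph{triples graph of degree $n$}. Its \emph{generating function} is
\[F_W=\sum_{\e w\in W}Q_{\Des(\e w)},\]
where $Q$ denotes the fundamental quasisymmetric function.
\end{definition}

Assaf's graph of level $k$ is obtained by taking $x<y<z$ to be a rotation triple exactly when $z-x\le k$. If all triples are Knuth triples, the components are the Knuth classes. If all are rotation triples, they are the forgotten classes of Novelli and Schilling \cite{NS}.

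We do not settle whether all triples graphs are Schur positive. We prove positivity for the first family of shapes at which general D$_0$~graphs fail, and we determine for which two-row shapes one rule serves all triples graphs.

\subsection{Noncommutative Schur functions}
Let $\U=\mathbb Z\langle u_1,\dots,u_N\rangle$, whose monomials we write as words. For $S\subseteq[N]$, let $e_d(S)$ and $h_d(S)$ be the sums of the strictly decreasing and the strictly increasing words of length $d$ in the letters of $S$. Both are $1$ for $d=0$ and $0$ for $d<0$. Set
\[\J_\lambda(S)=\det\big(e_{\lambda'_i+j-i}(S)\big),\qquad \J_\lambda=\J_\lambda([N]),\]
with the factors in each term ordered by row.

Let $I$ be the two-sided ideal generated by the words with a repeated letter and the relations
\begin{equation}\label{e KR}
\e{y(xz-zx)}=\e{(xz-zx)y}\qquad(x<y<z).
\end{equation}
This is the ideal $I^{\rm st}_{\rm KR}$ of \cite{B}, which governs all D$_0$~graphs. Let $I_\tau$ be generated by the words with a repeated letter and the differences of words related by a $\tau$-move. Then $I\subseteq I_\tau$. An element of $\U$ is \emph{positive} modulo an ideal if it is congruent to a nonnegative integer combination of words.

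\begin{theorem}\label{t positive}
Suppose that $\lambda$ or $\lambda'$ has second part at most $3$ and third part at most $1$. Then $\J_\lambda$ is positive modulo $I_\tau$ for every type assignment $\tau$. Hence the coefficient of $s_\lambda$ is nonnegative for every triples graph.
\end{theorem}

For hooks, the shapes $(a,2)$, and their conjugates, positivity already holds modulo $I$ by \cite[Theorem 1.3]{B}; see also \cite{Lam}. The extension to $(a,2,1^c)$ is stated without proof in \cite[Section 8]{B}, and we prove it along the way. The new shapes are $(a,3,1^c)$ and their conjugates. For these we reduce the problem to a statement about five letters, and that statement is the only place where $\tau$ is used.

\subsection{Uniform rules}
The expansion given by our proof depends on $\tau$. This cannot be avoided.

\begin{theorem}\label{t uniform}
Let $\lambda=(a,b)$ and $N\ge a+b$. The following are equivalent:
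\begin{enumerate}
\item[(i)] $b\le 2$;
\item[(ii)] $\J_\lambda$ is positive modulo $I$;
\item[(iii)] some nonnegative real combination of words is congruent to $\J_\lambda$ modulo $\mathbb R I_\tau$ for all $\tau$ simultaneously.
\end{enumerate}
\end{theorem}

The failure of positivity modulo $I$ was discovered in \cite{B} for the shape $(2,2,2,2)$, by solving a linear program. A smaller example, for $(2,2,2)$, is in \cite[Corollary 3.9]{BF}. These shapes are conjugate to two-row rectangles. Theorem~\ref{t uniform} shows that the failure persists however long the first row is. As in \cite{B}, we test a hypothetical expansion against sets of words with known generating functions. Here the test sets are shuffles of monotone words, and the resulting equations can be handled directly.

\subsection{Organization}
Section~\ref{s background} collects background. Section~\ref{s flagged} carries out the reduction to five letters, and Section~\ref{s triples} completes the proof of Theorem~\ref{t positive}. Section~\ref{s uniform} proves Theorem~\ref{t uniform} and extends its negative part to further shapes. Section~\ref{s remarks} describes what is left open.

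\section{The Fomin--Greene setup}\label{s background}

We use the following results of \cite{B}.
\begin{itemize}
\item For each $S\subseteq[N]$ there is a ring homomorphism from the symmetric functions to $\U/I$ sending $e_d,h_d,s_\lambda$ to $e_d(S),h_d(S),\J_\lambda(S)$ \cite[Lemmas 2.2 and 4.7]{B}. In particular, for fixed $S$ these elements commute.
\item For a triples set $W$, the function $F_W$ is symmetric, and
\begin{equation}\label{e coefficient}
[s_\lambda]F_W=\Big\langle \J_\lambda,\sum_{\e w\in W}\e w\Big\rangle,
\end{equation}
where words are orthonormal \cite[Corollary 3.3]{B}.
\item Reversal of words sends $\J_\lambda$ to $\J_{\lambda'}$ modulo $I$ \cite[Proposition 4.8]{B}.
\end{itemize}
If $W$ is closed under $\tau$-moves, the pairing in \eqref{e coefficient} depends only on $\J_\lambda$ modulo $I_\tau$.

We also need two classical identities:
\begin{align}
s_{(p,1^c)}&=\sum_{i\ge0}(-1)^i e_{c-i}h_{p+i} &&(p\ge1),\label{e hook}\\
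s_{(a,b,1^c)}&=s_{(b,1^c)}h_a-h_{b-1}s_{(a+1,1^c)} &&(a\ge b\ge1).\label{e fat hook}
\end{align}
The second follows from the first by expanding the Jacobi--Trudi determinant along its first row. In $\U/I$, the right side of \eqref{e hook} telescopes to the sum of the words $w_1>\dots>w_{c+1}<\dots<w_{c+p}$. So $\J_\lambda(S)$ is positive modulo $I$ for every hook $\lambda$.

\section{Reduction to five letters}\label{s flagged}

All identities in this section are in $\U/I$. Write $[f,g]=fg-gf$. Relation \eqref{e KR} says that $[\e z,\e x]$ commutes with every letter strictly between $x$ and $z$.

\subsection{Moving large letters past a row}
Fix $L\subseteq[N]$. In this subsection $e_d$, $h_d$, and $s_\nu$ stand for $e_d(L)$, $h_d(L)$, and $\J_\nu(L)$.

\begin{lemma}\label{l commute}
Let $s,t$ be letters larger than every letter of $L$, and put $T=\e{st}$ and $Z=[\e s,h_1][\e t,h_1]$. Then for all $p$,
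\[
\e t\,h_p=h_p\,\e t+h_{p-1}[\e t,h_1],\qquad
Th_p=h_pT+h_{p-1}[T,h_1]+h_{p-2}Z.
\]
\end{lemma}

\begin{proof}
For $x_1<\dots<x_p$ in $L$,
\[
[\e t,\e x_1\cdots\e x_p]=\sum_{i=1}^p \e x_1\cdots\e x_{i-1}\,[\e t,\e x_i]\,\e x_{i+1}\cdots\e x_p.
\]
The letters $x_{i+1},\dots,x_p$ lie between $x_i$ and $t$, so the commutator can be moved to the right end. Now sum over all $x_1<\dots<x_p$. Words with a repeated letter vanish, so the result is $h_{p-1}[\e t,h_1]$. This is the first identity. Applying it twice gives the second.
\end{proof}

\begin{lemma}\label{l two terms}
With the same notation, for $b\ge2$ and $d\ge0$,
\begin{align}
\sum_{i\ge0}(-1)^ie_{d-i}\big(h_{b-1+i}\,\e t\,h_{b-1}-h_{b-2}\,\e t\,h_{b+i}\big)&=s_{(b-1,b-1,1^d)}\,\e t,\label{e one}\\
\sum_{i\ge0}(-1)^ie_{d-i}\big(h_{1+i}\,T\,h_2-T\,h_{3+i}\big)&=e_{d+2}\,T\,h_1-e_{d+3}\,T.\label{e two}
\end{align}
\end{lemma}

\begin{proof}
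By Lemma~\ref{l commute} and \eqref{e hook}, the left side of \eqref{e one} is
\[
\big(s_{(b-1,1^d)}h_{b-1}-h_{b-2}s_{(b,1^d)}\big)\e t+\big(s_{(b-1,1^d)}h_{b-2}-h_{b-2}s_{(b-1,1^d)}\big)[\e t,h_1].
\]
The second coefficient is zero, and the first is $s_{(b-1,b-1,1^d)}$ by \eqref{e fat hook}.

In the same way, the left side of \eqref{e two} is
\[
\big(e_{d+1}h_2-s_{(3,1^d)}\big)T+\big(e_{d+1}h_1-s_{(2,1^d)}\big)[T,h_1]+\big(e_{d+1}-e_{d+1}\big)Z.
\]
By the Pieri rule this is $s_{(2,1^{d+1})}T+e_{d+2}[T,h_1]$. Substituting $s_{(2,1^{d+1})}=e_{d+2}h_1-e_{d+3}$ finishes the proof.
\end{proof}

\subsection{A flag on the first row}
We remove letters from the end of the first row one at a time. This is the row version of the flagged induction in \cite[Theorem 4.6]{B}. Fix $b\ge2$ and $c\ge0$. For $p\ge b-1$ and $0\le m\le N$, set
\[
G_p(m)=\sum_{i\ge0}(-1)^ie_{c-i}([N])\Big(h_{b+i}([N])\,h_p([m])-h_{b-1}([N])\,h_{p+1+i}([m])\Big).
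\]
By \eqref{e hook} and \eqref{e fat hook}, $G_a(N)=\J_{(a,b,1^c)}$ for $a\ge b$. Since $h_p([m])=h_p([m-1])+h_{p-1}([m-1])u_m$, we have
\begin{equation}\label{e recursion}
G_p(0)=0,\qquad G_p(m)=G_p(m-1)+G_{p-1}(m-1)\,u_m\qquad(p\ge b,\ m\ge1).
\end{equation}
The recursion stops at $p=b-1$, where we have a closed formula.

\begin{proposition}\label{p boundary}
Let $b\in\{2,3\}$, $L=[m]$, and $H=[N]\setminus L$. Then
\[
G_{b-1}(m)=\J_{(b,1^c)}(H)\,h_{b-1}(L)+\sum_{d=0}^c e_{c-d}(H)\Big(\J_{(b-1,b-1,1^d)}(L)\,h_1(H)+R_d\Big),
\]
where $R_d=0$ if $b=2$, and
\[R_d=e_{d+2}(L)\,h_2(H)\,h_1(L)-e_{d+3}(L)\,h_2(H)\quad\text{if }b=3.\]
\end{proposition}

\begin{proof}
Substitute $e_r([N])=\sum_j e_j(H)e_{r-j}(L)$ and $h_r([N])=\sum_j h_{r-j}(L)h_j(H)$. This gives
\[G_{b-1}(m)=\sum_{d=0}^c\sum_{j\ge0}e_{c-d}(H)\,Y_{d,j},\]
where, omitting the argument $L$,
\[
Y_{d,j}=\sum_{i\ge0}(-1)^ie_{d-i}\big(h_{b+i-j}\,h_j(H)\,h_{b-1}-h_{b-1-j}\,h_j(H)\,h_{b+i}\big).
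\]
We have $Y_{d,0}=0$ because the $h_r(L)$ commute. By \eqref{e one}, $Y_{d,1}=\J_{(b-1,b-1,1^d)}(L)\,h_1(H)$. If $b=3$, then $Y_{d,2}=R_d$ by \eqref{e two}.

Now let $j\ge b$. Then $h_{b-1-j}=0$. The sum $\sum_{i\ge0}(-1)^ie_{d-i}h_{i-(j-b)}$ equals $(-1)^d$ if $j=b+d$, and $0$ otherwise. The terms with $j\ge b$ therefore contribute
\[\sum_{d=0}^c(-1)^de_{c-d}(H)\,h_{b+d}(H)\,h_{b-1}(L)=\J_{(b,1^c)}(H)\,h_{b-1}(L).\qedhere\]
\end{proof}

\begin{theorem}\label{t criterion}
\
\begin{enumerate}
\item[(i)] $\J_{(a,2,1^c)}$ is positive modulo $I$ for all $a\ge2$ and $c\ge0$.
\item[(ii)] Let $J\supseteq I$ be a two-sided ideal. Suppose that for all letters $x<y<z<s<t$, the element
\begin{equation}\label{e five}
\e{x\,st\,yz}+\e{y\,st\,xz}+\e{z\,st\,xy}-\e{st\,xyz}
\end{equation}
is positive modulo $J$. Then $\J_{(a,3,1^c)}$ is positive modulo $J$ for all $a\ge3$ and $c\ge0$.
\end{enumerate}
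\end{theorem}

\begin{proof}
Sums and products of positive elements are positive. By \eqref{e recursion}, it therefore suffices to show that $G_{b-1}(m)$ is positive for every $m$.

For $b=2$, every shape in Proposition~\ref{p boundary} is a hook. This proves (i).

For $b=3$, the first term again involves a hook, and $\J_{(2,2,1^d)}(L)$ is positive by (i) applied to the alphabet $[m]$. It remains to treat $R_d$. For a set $X$ of letters, let $X^\downarrow$ be its decreasing word. Then $R_d$ is the sum, over increasing words $T=\e{st}$ in $H$ and subsets $X\subseteq L$ of size $d+3$, of
\[\sum_{x\in X}(X\setminus\{x\})^\downarrow\,T\,\e x\;-\;X^\downarrow\,T.\]
Let $X_0$ consist of the three smallest letters of $X$. The negative term and the three terms with $x\in X_0$ add up to
\[(X\setminus X_0)^\downarrow\big(e_2(X_0)\,T\,h_1(X_0)-e_3(X_0)\,T\big).\]
By \eqref{e two} with $d=0$ and $L=X_0$, the second factor equals $h_1(X_0)\,T\,h_2(X_0)-T\,h_3(X_0)$. This is the element \eqref{e five}. Hence $R_d$ is positive modulo $J$.
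\end{proof}

\section{Positivity for triples graphs}\label{s triples}

Fix $\tau$, and write $\equiv$ for congruence modulo $I_\tau$. To lighten the notation, call the five letters in \eqref{e five} $1,2,3,4,5$.

\begin{lemma}\label{l five}
The word $\e{45123}$ is congruent to at least one of $\e{14523}$, $\e{24513}$, $\e{34512}$.
\end{lemma}

\begin{proof}
We use two facts about a triple $x<y<z$. Whatever its type, $\e{zxy}$ is congruent to $\e{xzy}$ or to $\e{yzx}$. If it is a rotation triple, then $\e y$ commutes with both $\e{xz}$ and $\e{zx}$.

Suppose first that $\{1,2,5\}$, $\{1,3,5\}$, and $\{1,4,5\}$ are all rotation triples. Then $\e{51}$ commutes with $\e2$, $\e3$, and $\e4$, so $\e{45123}\equiv\e{51\,423}$. This is congruent to $\e{51\,243}\equiv\e{24513}$ or to $\e{51\,342}\equiv\e{34512}$.

Now suppose that some $\{1,y,5\}$ is a Knuth triple. Then $\e1$ and $\e5$ may be exchanged whenever they are adjacent in a permutation of the five letters. Indeed, slide the pair by rotation moves until it is next to the nearest such $y$, exchange its letters by a Knuth move, and slide it back. In particular $\e{45123}\equiv\e{41523}$.

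If $\{2,3,5\}$ is a Knuth triple, then $\e{41523}\equiv\e{412\,53}$. This is congruent to $\e{142\,53}\equiv\e{14523}$ or to $\e{241\,53}\equiv\e{24513}$.

If $\{2,3,5\}$ is a rotation triple, then $\e{41523}\equiv\e{413\,52}$. This is congruent to $\e{143\,52}\equiv\e{14523}$ or to $\e{341\,52}\equiv\e{34512}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t positive}]
By Lemma~\ref{l five}, the element \eqref{e five} is congruent to a sum of two words. Theorem~\ref{t criterion} and the hook case then cover all $\lambda$ with $\lambda_2\le3$ and $\lambda_3\le1$. Reversal preserves $I_\tau$, which gives the conjugate shapes. The last assertion follows from \eqref{e coefficient}.
\end{proof}

\begin{corollary}
Every triples graph of degree at most $7$ is Schur positive.
\end{corollary}

\begin{proof}
A partition of size at most $7$ has $\lambda_2\le3$. If $\lambda_3\ge2$, then its conjugate is $(3,3)$, $(4,3)$, or $(3,3,1)$.
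\end{proof}

Allowing arbitrary $\tau$ also takes care of repeated letters. Following \cite[Section 2]{BF}, let $I_{{\rm R},k}$ be generated by all words $\e{xx}$ and $\e{xyx}$, the Knuth relations for $x<y<z$ with $z-x>k$, and the rotation relations for $x<y<z$ with $z-x\le k$. Blasiak and Fomin conjecture there, building on Assaf's work, that every $\J_\lambda$ is positive modulo $I_{{\rm R},k}$.

\begin{corollary}
For the shapes $\lambda$ of Theorem~\ref{t positive} and every $k$, the element $\J_\lambda$ is positive modulo $I_{{\rm R},k}$.
\end{corollary}

\begin{proof}
The ideal is generated by words and differences of words. So it suffices to show that $\J_\lambda$ pairs nonnegatively with the sum of each nonzero equivalence class $C$. By \cite[Section 2]{BF}, this pairing is $[s_\lambda]F_C$.

Any three consecutive letters of a word in $C$ are distinct. Standardize the words of $C$, numbering equal letters from left to right. This preserves descent sets. Give a triple of new letters the type of the corresponding old letters if those are distinct, and any type otherwise. A move does not change the relative order of equal letters, so it commutes with standardization. The standardized class is therefore a triples set, and Theorem~\ref{t positive} applies.
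\end{proof}

\section{Shapes with no uniform rule}\label{s uniform}

\subsection{Shuffles of triples sets}
Let $\Sn_n$ be the set of permutations of $[n]$, written as words.

\begin{definition}
A \emph{uniform rule} for a partition $\lambda$ of $n$ is a function $\rho:\Sn_n\to\mathbb R_{\ge0}$ such that
\[\rho(W):=\sum_{\e w\in W}\rho(\e w)=[s_\lambda]F_W\]
for every triples set $W\subseteq\Sn_n$. We call $\rho(W)$ the \emph{weight} of $W$. A word is \emph{supported} if $\rho(\e w)>0$.
\end{definition}

\begin{lemma}\label{l shuffle}
Let $[n]=S_1\sqcup\dots\sqcup S_r$, and let $W_i$ be a triples set of permutations of $S_i$. Let $W$ be the set of $\e w\in\Sn_n$ whose restriction to $S_i$ lies in $W_i$ for every $i$. Then $W$ is a triples set, and $F_W=\prod_iF_{W_i}$.
\end{lemma}

\begin{proof}
Assign a type to $x<y<z$ as follows. If all three lie in one $S_i$, use the type for $W_i$. If $x$ and $z$ lie in one part and $y$ in another, use rotation. If $x$ and $z$ lie in different parts, use Knuth. A move of the first kind acts on one restriction as a move of $W_i$. Moves of the other two kinds change no restriction. So $W$ is closed. The product formula is the shuffle rule for fundamental quasisymmetric functions.
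\end{proof}

A single increasing or decreasing word of length $d$ is a triples set, with generating function $h_d$ or $e_d$. A Knuth class of shape $\nu$ is a triples set, with generating function $s_\nu$.

\begin{lemma}\label{l operations}
Let $\rho$ be a uniform rule for $\lambda$.
\begin{enumerate}
\item[(i)] Composing $\rho$ with reversal, or with the complementation $x\mapsto n+1-x$ of letters, gives a uniform rule for $\lambda'$.
\item[(ii)] If the skew shape $\lambda/\nu$ is a translate of a partition $\mu$, then $\mu$ has a uniform rule.
\end{enumerate}
\end{lemma}

\begin{proof}
Both maps in (i) take Knuth moves to Knuth moves and rotation moves to rotation moves. Both act on symmetric generating functions as the involution $s_\lambda\mapsto s_{\lambda'}$.

For (ii), let $m=|\mu|$ and fix a Knuth class $K$ of shape $\nu$ on the letters $m+1,\dots,n$. For $\e v\in\Sn_m$, let $\rho'(\e v)$ be the weight of the set of shuffles of $\e v$ with words of $K$. By Lemma~\ref{l shuffle}, every triples set $W\subseteq\Sn_m$ satisfies $\rho'(W)=[s_\lambda](F_Ws_\nu)=[s_\mu]F_W$.
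\end{proof}

\subsection{The shapes $(a,3)$}
Suppose that $\rho$ is a uniform rule for $(a,3)$, where $a\ge3$. Put $n=a+3$, $s=n-1$, and $t=n$. We will derive a contradiction.

An \emph{inversion} of a word is a pair $(x,y)$ of letters such that $x<y$ and $y$ is to the left of $x$. For a set $M$ of disjoint pairs, let $E(M)$ be the set of supported words in which every pair of $M$ is an inversion. We have the following three properties.
\begin{enumerate}
\item[(P1)] No supported word has a decreasing subsequence of length $3$.
\item[(P2)] $E(M)$ has weight $1$ if $|M|=3$, and is empty if $|M|=4$.
\item[(P3)] Deleting the letters of two disjoint inversions from a supported word never leaves an increasing word.
\end{enumerate}
They follow by applying Lemma~\ref{l shuffle} to monotone words. Indeed, by the Pieri rule the coefficients of $s_{(a,3)}$ in
\[e_3h_1^{n-3},\qquad e_2^3h_1^{n-6},\qquad e_2^4h_1^{n-8}\ \ (n\ge8),\qquad e_2^2h_{n-4}\]
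are $0$, $1$, $0$, $0$, respectively.

\begin{lemma}\label{l crossing}
Let $x<y<z<v$. Suppose that a supported word has the inversions $(x,v),(y,z)$, or has the inversions $(x,z),(y,v)$. Then these four letters occur in the order $z,v,x,y$.
\end{lemma}

\begin{proof}
In the first case, $z$ precedes $v$, since otherwise $v,z,y$ would violate (P1). Also $x$ precedes $y$, since otherwise $z,y,x$ would violate (P1). As $v$ precedes $x$, the order is as claimed.

In the second case, (P3) provides a third inversion $\iota$ disjoint from the given two. Let
\[M=\{(x,z),(y,v),\iota\},\qquad M'=\{(x,v),(y,z),\iota\}.\]
By the first case $E(M')\subseteq E(M)$. Both sets have weight $1$ and consist of supported words, so they are equal. Our word therefore falls under the first case.
\end{proof}

\begin{lemma}\label{l form}
Suppose that a supported word has the inversions $(1,t),(2,s)$, or has the inversions $(1,s),(2,t)$. Then it equals $\e{u\,st12\,v}$, where $\e u$ and $\e v$ are increasing words, $\e{uv}$ is not increasing, and at least one of $\e u,\e v$ has length $1$.
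\end{lemma}

\begin{proof}
By Lemma~\ref{l crossing}, the letters $s,t,1,2$ occur in this order. By (P1), the letters to the left of $1$ increase, and so do the letters to the right of $t$. This gives the form $\e{u\,st12\,v}$ with $\e u$ and $\e v$ increasing. By (P3), $\e{uv}$ is not increasing, so neither word is empty. If both had length at least $2$, then $(1,\e u_1),(2,\e u_2),(\e v_1,s),(\e v_2,t)$ would be four disjoint inversions, contrary to (P2).
\end{proof}

\begin{proposition}\label{p no rule}
For $a\ge3$, the shape $(a,3)$ has no uniform rule.
\end{proposition}

\begin{proof}
First let $a=3$, so that $s=5$ and $t=6$. The sets
\begin{align*}
X_1&=E\big(\{(1,s),(2,3),(4,t)\}\big),\\
X_2&=E\big(\{(1,3),(2,t),(4,s)\}\big),\\
X_3&=E\big(\{(1,3),(2,s),(4,t)\}\big)
\end{align*}
all have weight $1$. By Lemma~\ref{l crossing}, $X_1$ and $X_2$ are contained in $X_3$, so they have a word in common. That word has the inversions $(1,s),(2,t),(1,3),(4,t)$. In Lemma~\ref{l form} we then have $\e u=\e3$ and $\e v=\e4$. But then $\e{uv}$ is increasing, a contradiction.

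Now let $a\ge4$. The set $P=\{3,\dots,n-2\}$ contains $3,4,5$. Write $X^\uparrow$ for the increasing word of a set $X$. The words permitted by Lemma~\ref{l form} are
\begin{align*}
A_z&=\e{z\,st12}\,(P\setminus\{z\})^\uparrow &&(z\in P,\ z>3),\\
B_y&=(P\setminus\{y\})^\uparrow\,\e{st12\,y} &&(y\in P,\ y<n-2).
\end{align*}
They are distinct because $|P|\ge3$. For $y<z$ in $P$, only $A_z$ and $B_y$ among them have the inversion $(y,z)$. Applying (P2) to $\{(1,t),(2,s),(y,z)\}$ gives
\[\rho(A_z)+\rho(B_y)=1.\]
Taking $y=3$, and then $z=n-2$, shows that all $A_z$ have a common weight $\alpha$ and all $B_y$ have weight $1-\alpha$. Reversal followed by complementation exchanges the two families. By Lemma~\ref{l operations}(i), we may assume that $\alpha>0$.

We need one more consequence of (P2). Let $M$ consist of two disjoint pairs, and let $x<y<z$ be three other letters. The sets $E(M\cup\{(x,y)\})$ and $E(M\cup\{(x,z)\})$ both have weight $1$. Removing their intersection gives
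\begin{equation}\label{e balance}
\rho\big(E(M;\,y,x,z)\big)=\rho\big(E(M;\,z,x,y)\big).
\end{equation}
Here $E(M;\,y,x,z)$ is the set of words of $E(M)$ in which $y,x,z$ occur in this order. Define
\begin{align*}
X_1&=E\big(\{(1,s),(4,t)\};\,3,2,5\big),\\
X_2&=E\big(\{(2,t),(4,s)\};\,3,1,5\big),\\
X_3&=E\big(\{(2,s),(4,t)\};\,3,1,5\big).
\end{align*}
The word $A_5=\e{5\,st\,1234}\cdots$ has all the inversions listed here. It contains both $5,2,3$ and $5,1,3$ as subsequences. So \eqref{e balance} gives $\rho(X_i)\ge\alpha$ for $i=1,2,3$.

We claim that $\rho(X_3)=\alpha$. By \eqref{e balance}, it suffices to show that every word $\e w$ of $E(\{(2,s),(4,t)\};\,5,1,3)$ equals $A_5$. Lemma~\ref{l crossing}, applied to $(1,5),(2,s)$, shows that $(1,s)$ is an inversion of $\e w$. Applied to $(1,s),(4,t)$, it shows that $(1,t)$ is an inversion. Thus $\e w=\e{u\,st12\,v}$ as in Lemma~\ref{l form}, with $5$ in $\e u$ and $3,4$ in $\e v$. Hence $\e u=\e5$ and $\e w=A_5$.

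By Lemma~\ref{l crossing}, a word of $X_1$ contains $3,s,1,2$ in this order, and a word of $X_2$ contains $s,t,2,4$ in this order. It follows that $X_1\cup X_2\subseteq X_3$. Therefore
\[\rho(X_1\cap X_2)\ge\alpha+\alpha-\alpha>0.\]
A word of $X_1\cap X_2$ has the inversions $(1,s),(2,t)$. So it equals $\e{u\,st12\,v}$ as in Lemma~\ref{l form}, with $3$ in $\e u$ and $4,5$ in $\e v$. Then $\e u=\e3$ and $\e{uv}$ is increasing, a contradiction.
\end{proof}

\begin{corollary}\label{c gaps}
If $\lambda_i-\lambda_{i+1}\ge3$ or $\lambda'_i-\lambda'_{i+1}\ge3$ for some $i\ge2$, then $\lambda$ has no uniform rule.
\end{corollary}

\begin{proof}
By Lemma~\ref{l operations}(i) we may assume the first inequality. Obtain $\nu$ from $\lambda$ by shortening rows $i-1$ and $i$ to length $\lambda_i-3$. Then $\nu$ is a partition, and $\lambda/\nu$ is a translate of $(\lambda_{i-1}-\lambda_i+3,3)$. Now apply Lemma~\ref{l operations}(ii) and Proposition~\ref{p no rule}.
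\end{proof}

\begin{proof}[Proof of Theorem~\ref{t uniform}]
The hook case and Theorem~\ref{t criterion}(i) show that (i) implies (ii). Since $I\subseteq I_\tau$ for all $\tau$, (ii) implies (iii). Given a combination as in (iii), its coefficients on $\Sn_{a+b}$ form a uniform rule, by \eqref{e coefficient}. Corollary~\ref{c gaps} with $i=2$ then forces $b\le2$.
\end{proof}

\section{Concluding remarks}\label{s remarks}

For two-row shapes, the results above read as follows.
\[
\begin{array}{l|c|c}
\text{Shape} & \text{Positive modulo each $I_\tau$} & \text{One expansion for all $\tau$}\\ \hline
(a,b),\ b\le2 & \text{Yes} & \text{Yes}\\
(a,3) & \text{Yes} & \text{No}\\
(a,b),\ b\ge4 & \text{Not decided here} & \text{No}
\end{array}
\]

Section 8 of \cite{B} raises the possibility that Schur positivity in this setting needs a non-uniform explanation. For triples graphs and the shapes $(a,3)$, Theorem~\ref{t uniform} shows that such an explanation is necessary, and Lemma~\ref{l five} supplies one. In particular, the element \eqref{e five} is positive modulo every $I_\tau$, although the cancellation cannot be chosen independently of $\tau$.

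Two questions are the natural next steps.
\begin{itemize}
\item Is $\J_{(a,b)}$ positive modulo every $I_\tau$ for all $b$? By the decomposition in the proof of Proposition~\ref{p boundary}, it would suffice to prove positivity of
\[h_{b-j}(L)\,T\,h_{b-1}(L)-h_{b-1-j}(L)\,T\,h_b(L)\]
for every increasing word $T$ of length $j$, $2\le j\le b-1$, in letters larger than those of $L$.
\item Which shapes have a uniform rule? Among the shapes $(a,b,1^c)$, Theorem~\ref{t criterion}(i) and Corollary~\ref{c gaps} leave only the case $b=3$, $c\ge1$.
\end{itemize}

\end{document}
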